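\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\D}{\mathfrak D}
\newcommand{\E}{\mathfrak E}
\newcommand{\F}{\mathfrak F}
\newcommand{\I}{\mathfrak I}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fR}{\mathfrak R}
\newcommand{\e}{\mathfrak e}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\M}[1]{\mathscr M(#1)}
\newcommand{\Q}[1]{\mathscr Q(#1)}
\newcommand{\Kb}{\overline K}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Invb}{\overline{\mathrm{Inv}}}
\newcommand{\Ksix}{K_{\mathrm{six}}}
\newcommand{\KGR}{\widetilde K_{\mathrm{six}}^{+,\Sigma}}
\newcommand{\kk}{\mathrm{KK}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
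\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Extensions of Kirchberg algebras by AF algebras]{Classification of arbitrary extensions of UCT Kirchberg algebras by AF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all extensions of UCT Kirchberg algebras by AF algebras by $K$-theory. The extension need not be full and the ideal need not be stable. The invariant is the ordered, scaled six-term exact sequence together with $K_0$ with coefficients in $\QZ$, and we determine exactly which isomorphisms of six-term exact sequences lift. The coefficients are redundant in many cases, including those classified by Gabe and Ruiz, but we show by example that they are needed in general.
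\end{abstract}

\maketitle

\section{Introduction}

Two of the basic results of the classification programme for nuclear $C^\ast$-algebras are Elliott's theorem on AF algebras \cite{Ell76} and the Kirchberg--Phillips theorem on UCT Kirchberg algebras \cite{Kir}, \cite{Phi}.\footnote{These are the simple, purely infinite, separable, nuclear $C^\ast$-algebras for which the universal coefficient theorem (UCT) of \cite{RS} holds.} In a non-simple $C^\ast$-algebra, finite and infinite behaviour can occur side by side. A first test for classification in this mixed setting is the class of extensions
\[
\e : 0 \to \B \xrightarrow{\iota} \E \xrightarrow{\pi} \A \to 0
\]
where $\B$ is an AF algebra and $\A$ is a UCT Kirchberg algebra. In this paper we classify the whole of this class.

Building on R{\o}rdam's work \cite{Ror}, Eilers, Restorff, and Ruiz \cite[Theorem 3.9]{ERR1} classified such extensions when $\B$ is stable, $\e$ is full, and $\A$ is non-unital; see also \cite{ERR3} for lifting results. Gabe and Ruiz \cite{GR} settled the case where $\B$ is stable, $\e$ is full, and $\A$ is unital. Their invariant $\KGR$ combines the six-term exact sequence with the $K$-theory of $\pi^{-1}(\mathbb C1_\A)$. An, Li, and Liu \cite{ALL} allow other ideals and quotients as well, for unital extensions with a stable ideal and vanishing boundary maps.

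All of these results rely on absorption, for which stability and fullness are necessary. The two hypotheses are restrictive. By \cite[Theorem 6.5]{GR} they hold precisely when $\E$ has a full, properly infinite projection, whereas a general $\E$ may be stably finite and even residually finite dimensional. It is also known that the ordered six-term exact sequence does not classify non-full extensions \cite[Proposition 4.6]{ERR2}.

Beyond the absorbing case, Gabe, Lin, and Ng \cite{GLN} and, very recently, Ng and Wang \cite{NW1}, \cite{NW2} have classified large classes of Busby maps up to unitary equivalence by their (ideal-related) $\kk$-classes as maps into the corona algebra $\Q\B$. This does not yet say when the extension algebras are isomorphic in terms of their own $K$-theory. The group $\kk(\A,\Q\B)$ is typically uncountable, and one has to find out what remains of it modulo automorphisms of $\A$ and $\B$. For unital extensions one must in addition pass from weak to strong unitary equivalence.

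We use two invariants, defined precisely in Definition \ref{d:inv}. The first, $\Inv(\e)$, is the ordered six-term exact sequence with a scale. If $\A$ is unital, the scale is the one from \cite{GR}. If $\A$ is non-unital, it is the set of classes of projections in $\E\setminus\B$. The second, $\Invb(\e)$, also contains $K_0(\E;\QZ)$ and its subgroups $K_0(\I;\QZ)$ for the ideals $\I$ generated by a projection outside $\B\otimes\K$. All groups involved are countable. The classification reads as follows.

\begin{theoremintro}\label{t:A}
For $i=1,2$, let $\e_i : 0 \to \B_i \to \E_i \to \A_i \to 0$ be any extension of a UCT Kirchberg algebra by an AF algebra. Then $\E_1 \cong \E_2$ if and only if $\Invb(\e_1) \cong \Invb(\e_2)$. More precisely, an isomorphism of the six-term exact sequences is induced by an isomorphism $\E_1\to\E_2$ if and only if it extends to an isomorphism $\Invb(\e_1) \to \Invb(\e_2)$.
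\end{theoremintro}

In many situations the coefficients can be left out.

\begin{theoremintro}\label{t:B}
Let $\e_1$ and $\e_2$ be as in Theorem \ref{t:A}, and suppose that each $\e_i$ satisfies at least one of the following:
\begin{itemize}
\item[$(a)$] $K_1(\A_i)$ is torsion-free;
\item[$(b)$] $K_0(\B_i)$ is divisible;
\item[$(c)$] among the ideals of $\E_i$ not contained in $\B_i$ there is a smallest one.
\end{itemize}
Then every isomorphism $\Inv(\e_1)\to\Inv(\e_2)$ is induced by an isomorphism $\E_1\to\E_2$.
\end{theoremintro}

Condition $(c)$ holds for full extensions with stable ideal, so Theorem \ref{t:B} contains both main theorems of \cite{GR}. It also holds for \emph{every} extension in which $\B_i$ has finitely many ideals; see Remark \ref{r:c}. One might therefore hope that stability and fullness can simply be deleted from the theorems of \cite{GR}. Neither of them can.

\begin{theoremintro}\label{t:C}
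There are a unital UCT Kirchberg algebra $\A$, an AF algebra $\B$, and $2^{\aleph_0}$ unital extensions of $\A$ by $\B$ which have isomorphic invariants $\Inv$ and isomorphic invariants $\KGR$, but whose extension algebras are pairwise not stably isomorphic. There is also such a family of non-unital extensions of $\A$ by $\B\otimes\K$.
\end{theoremintro}

Our proof does not use the unital $\Ext$-groups. Given two unital Busby maps $\tau_1$ and $\tau_2$, we map $\A_1$ into their double mapping cylinder. This produces an isomorphism $\alpha\colon\A_1\to\A_2$ together with a homotopy from $\tau_1$ to $\tau_2\circ\alpha$, and the homotopy yields a strong unitary equivalence. The main task is to construct the required map in $K$-theory. It rests on two facts: divisibility in $K_0(\M\B)$ is detected by the unital quotients of $\B$, and $K_0(\Q\B)$ is a cotorsion group.

Several ideas are borrowed. The combination of Gabe's existence and uniqueness theorems \cite{Gab} with a result of Phillips and Weaver \cite{PW} comes from \cite{GLN}. The reduction to a unital corner follows \cite[Section 7]{GR}. Recording ideals in $K$-theory with coefficients goes back to the classification of stably finite algebras of real rank zero \cite{DL}, \cite{DG}, and the coefficient group $\QZ$ was used for this purpose by Dadarlat and Eilers \cite{DE}.

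\section{Extensions and their invariants}

In this section we fix notation, establish some elementary facts about projections, and define the invariants.

We write $\M\B$ for the multiplier algebra of $\B$ and $\pi_\B\colon\M\B\to\Q\B$ for the quotient map onto the corona algebra. An extension $\e : 0\to\B\xrightarrow{\iota}\E\xrightarrow{\pi}\A\to0$ gives a $\ast$-homomorphism $\sigma\colon\E\to\M\B$ and a Busby map $\tau\colon\A\to\Q\B$. We use $(\pi,\sigma)$ to identify
\[
\E=\{a\oplus m\in\A\oplus\M\B : \tau(a)=\pi_\B(m)\}.
\]
Let $\mathscr C$ be the class of extensions in which $\A$ is a UCT Kirchberg algebra and $\B$ is a separable AF algebra, possibly unital or zero. Murray--von Neumann equivalence is denoted by $\sim$.

\begin{remark}[Standard facts]\label{r:facts}
Hereditary subalgebras, quotients, and extensions of AF algebras are AF. An AF algebra has cancellation of projections, unperforated $K_0$, and trivial $K_1$. Isomorphisms of scaled ordered $K_0$-groups of AF algebras lift to $\ast$-isomorphisms \cite{Ell76}. If $\B$ is an AF ideal in a $C^\ast$-algebra $\fC$, then every $\ast$-homomorphism $M_n\to\fC/\B$ lifts to $\fC$ \cite[Chapter 9]{Eff}. Consequently, if $\e\in\mathscr C$ then $\E$ has real rank zero \cite{BP}, and the six-term exact sequence $\Ksix(\e)$ takes the form
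\[
0\to K_1(\E)\xrightarrow{\pi_1}K_1(\A)\xrightarrow{\delta_1}K_0(\B)\xrightarrow{\iota_0}K_0(\E)\xrightarrow{\pi_0}K_0(\A)\to0.
\]
In a Kirchberg algebra, every $K_0$-class is represented by a non-zero projection which is unique up to equivalence, and every $K_1$-class is represented by a unitary in any given non-zero corner \cite{Cun}.
\end{remark}

\begin{notation}
Let $\e\in\mathscr C$. A projection $p\in\E\otimes\K$ is \emph{large} if $p\notin\B\otimes\K$. We let $\I(p)$ be the ideal of $\E$ such that $p$ generates $\I(p)\otimes\K$. We put
\[
\Lambda(\e):=\{[p] : p\in\E\setminus\B\text{ is a projection}\}\subseteq K_0(\E).
\]
For a projection $r\in\M{\B\otimes\K}$ we put
\[
\Sigma(r):=\{[e] : e\in\B\otimes\K\text{ is a projection and }e\le r\}\subseteq K_0(\B)^+.
\]
This set is hereditary and upward directed. If $\A$ is unital, then as in \cite{GR} we let $\D_\e$ be the AF algebra $\pi^{-1}(\mathbb C1_\A)$.
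\end{notation}

The next two lemmas are variations on familiar arguments.

\begin{lemma}\label{l:lift}
Let $\B$ be an AF ideal in a $C^\ast$-algebra $\fC$, and let $p,q\in\fC$ be projections. Any partial isometry from $p+\B$ to $q+\B$ lifts to a partial isometry in $q\fC p$.
\end{lemma}
\begin{proof}
Let $x\in q\fC p$ be a lift. As $p-x^\ast x\in p\B p$, there is a projection $e\in p\B p$ such that $y:=x(p-e)$ satisfies $\|y^\ast y-(p-e)\|<1$. Take $y(y^\ast y)^{-1/2}$, with the inverse formed in $(p-e)\fC(p-e)$.
\end{proof}

\begin{lemma}\label{l:cancel}
Let $\e\in\mathscr C$ and let $p,q\in\E\otimes\K$ be large projections.
\begin{itemize}
\item[$(i)$] If $\pi_0[p]=\pi_0[q]$, then $p-e\sim q-f$ for some projections $e\le p$ and $f\le q$ in $\B\otimes\K$.
\item[$(ii)$] If $[p]=[q]$ in $K_0(\E)$, then $p\sim q$.
\end{itemize}
\end{lemma}
\begin{proof}
In $(i)$ we have $\pi(p)\sim\pi(q)$, so Lemma \ref{l:lift} applies.

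For $(ii)$, take $e$ and $f$ as in $(i)$ and put $p'=p-e$. Then $[f]-[e]\in\ker\iota_0$, so $[f]-[e]=\delta_1[u]$ for a unitary $u\in\pi(p)(\A\otimes\K)\pi(p)$. Lift $u$ to a partial isometry $v\in p'(\E\otimes\K)p'$, and put $e'=p'-v^\ast v$ and $f'=p'-vv^\ast$. Then $[e']-[f']=\delta_1[u]=[f]-[e]$, so $e\oplus e'\sim f\oplus f'$ by cancellation in $\B\otimes\K$. Hence
\[
p\sim e\oplus e'\oplus v^\ast v\sim f\oplus f'\oplus vv^\ast\sim f\oplus p'\sim q.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:Sigma}
Let $\e\in\mathscr C$, let $p\in\E\otimes\K$ be a large projection, and let $g\in K_0(\B)^+$.
\begin{itemize}
\item[$(i)$] If $\pi_0[p]\ne0$, then $g\in\Sigma(\sigma(p))$ if and only if $[p]-\iota_0(g)\in K_0(\E)^+$.
\item[$(ii)$] If $p\in\E$, then $g\in\Sigma(\sigma(p))$ if and only if $[p]-\iota_0(g)\in\Lambda(\e)$.
\end{itemize}
\end{corollary}
\begin{proof}
Write $g=[e]$. If $e\le p$, then $p-e$ witnesses ``only if''. For ``if'', in both cases $[p]=[e]+[q]$ for a large projection $q$. Thus $p\sim e\oplus q$ by Lemma \ref{l:cancel}.
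\end{proof}

\begin{remark}[Coefficients]
Let $\mathfrak N$ be the mapping cone of the unital embedding of $\mathbb C$ into the universal UHF algebra. For any $C^\ast$-algebra $\D$, put
\[
\Kb_j(\D)=K_j(\D;\QZ):=K_{1-j}(\D\otimes\mathfrak N).
\]
These functors are Morita invariant and have six-term exact sequences. The mapping cone sequence gives a natural exact sequence
\begin{equation}\label{eq:coeff}
0\to K_j(\D)\otimes\QZ\to\Kb_j(\D)\to\tor K_{1-j}(\D)\to0,
\end{equation}
where $\tor$ denotes the torsion subgroup. In particular, if $K_1(\D)=0$ and $K_0(\D)$ is torsion-free, then $\Kb_1(\D)=0$ and $\Kb_0(\D)=K_0(\D)\otimes\QZ$.
\end{remark}

\begin{lemma}\label{l:ideals}
Let $\e\in\mathscr C$ and let $p\in\E\otimes\K$ be a large projection. Then $\E/\I(p)$ is a quotient of $\B$. The inclusion $\I(p)\subseteq\E$ is injective on $K_0$ and $\Kb_0$, and bijective on $K_1$. Moreover,
\[
K_0(\I(p))=\{x\in K_0(\E) : -n[p]\le x\le n[p]\text{ for some }n\in\mathbb N\}
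\]
and $K_0(\I(p))^+=K_0(\I(p))\cap K_0(\E)^+$.
\end{lemma}
\begin{proof}
As $\A$ is simple, $\I(p)+\B=\E$, which gives the first claim. So $K_1$ and $\Kb_1$ vanish on $\E/\I(p)$, and $K_0(\E)\to K_0(\E/\I(p))$ is surjective. The second claim follows by exactness.

In the formula, ``$\subseteq$'' holds because $p$ is full in $\I(p)\otimes\K$. An element of the right hand side becomes both positive and negative in $K_0(\E/\I(p))$, and hence zero, which gives ``$\supseteq$''. Finally, a projection whose class lies in $K_0(\I(p))$ vanishes in the AF algebra $(\E/\I(p))\otimes\K$.
\end{proof}

\begin{definition}\label{d:inv}
Let $\e_1,\e_2\in\mathscr C$, and let $\Phi=(\psi,\rho_\ast,\phi_\ast)\colon\Ksix(\e_1)\to\Ksix(\e_2)$ be an isomorphism of exact sequences, with components
\[
\psi\colon K_0(\B_1)\to K_0(\B_2),\qquad\rho_\ast\colon K_\ast(\E_1)\to K_\ast(\E_2),\qquad\phi_\ast\colon K_\ast(\A_1)\to K_\ast(\A_2).
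\]
\begin{itemize}
\item $\Phi$ is \emph{ordered} if $\psi$ and $\rho_0$ map the positive cones onto the positive cones.
\item $\Phi$ is \emph{scaled} if one of the following holds.
\begin{itemize}
\item[(U)] Both $\A_i$ are unital, and there is an isomorphism $\theta\colon K_0(\D_{\e_1})\to K_0(\D_{\e_2})$ of scaled ordered groups such that $(\psi,\theta,\rho_0)$ intertwines the maps $K_0(\B_i)\to K_0(\D_{\e_i})\to K_0(\E_i)$.
\item[(N)] Both $\A_i$ are non-unital, and $\rho_0(\Lambda(\e_1))=\Lambda(\e_2)$.
\end{itemize}
\item $\Phi$ is \emph{coherent} if there is an isomorphism $\overline\rho\colon\Kb_0(\E_1)\to\Kb_0(\E_2)$ such that $(\rho_0\otimes\id,\overline\rho,\rho_1)$ intertwines the sequences \eqref{eq:coeff}, and such that
\[
\overline\rho\big(\Kb_0(\I(p_1))\big)=\Kb_0(\I(p_2))
\]
whenever $p_i\in\E_i\otimes\K$ are large projections with $\rho_0[p_1]=[p_2]$.
\end{itemize}
An isomorphism $\Inv(\e_1)\to\Inv(\e_2)$ is an ordered and scaled $\Phi$. An isomorphism $\Invb(\e_1)\to\Invb(\e_2)$ is such a $\Phi$ together with a map $\overline\rho$ as above.
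\end{definition}

The invariant $\KGR(\e)$ of \cite{GR}, defined for unital $\A$, consists of $\Ksix(\e)$ and $K_0(\D_\e)$ with the natural maps, and with order and scale on every $K_0$-group. So an isomorphism of $\KGR$ gives an isomorphism of $\Inv$. If both $\E_i$ are unital, then $\D_{\e_i}$ is the forced unitisation of $\B_i$, and (U) says exactly that $\psi$ preserves the scale and $\rho_0[1]=[1]$.

\section{$K$-theory of multiplier algebras}

When $\B$ is stable, $K_\ast(\M\B)$ vanishes. The aim of this section is to find a substitute for this fact which applies to all AF algebras. Lemma \ref{l:backforth}$(i)$ and Proposition \ref{p:K1} belong to the known theory of such multiplier algebras, cf.~\cite{Ell74}, \cite{Goo}; we include the short proofs.

\begin{lemma}\label{l:backforth}
\leavevmode
\begin{itemize}
\item[$(i)$] Let $\B$ be an AF algebra. If $r,r'\in\M{\B\otimes\K}$ are projections with $\Sigma(r)=\Sigma(r')$, then $r\sim r'$.
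\item[$(ii)$] Let $\e\in\mathscr C$, and let $r,r'\in\M{\E\otimes\K}$ be projections whose images in $\M{\A\otimes\K}$ do not belong to $\A\otimes\K$. If the large projections below $r$ and those below $r'$ give the same subset of $K_0(\E)$, then $r\sim r'$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove $(ii)$. For $(i)$, replace $\E$ by $\B$, omit the word ``large'', and use cancellation in place of Lemma \ref{l:cancel}.

Put $\fC=\E\otimes\K$. Let $q\le r$ and $q'\le r'$ be projections in $\fC$ with $[q]=[q']$. By real rank zero and the assumption on the images, $(r-q)\fC(r-q)$ and $(r'-q')\fC(r'-q')$ have approximate units of large projections.

We claim that any large $p\le r-q$ is equivalent to a projection below $r'-q'$. Choose a large $s\le r'$ with $[s]=[p]+[q]$. Choose a large $t\le r'-q'$ with $\|(q'+t)s-s\|<1$. Then $q'+t\sim s\oplus s'$ for some projection $s'$, so $[t]=[p]+[s']$. By Lemma \ref{l:cancel}, $t\sim p\oplus s'$, proving the claim.

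Fix a strictly positive $c\in\fC$. Apply the claim and its symmetric version alternately, with $q$ and $q'$ the sums of the projections already chosen. We get pairwise orthogonal projections $p_n\le r$ and pairwise orthogonal projections $p_n'\le r'$ in $\fC$ with $p_n\sim p_n'$, such that $\|(r-\sum_{m\le n}p_m)c\|<1/n$ for odd $n$ and $\|(r'-\sum_{m\le n}p'_m)c\|<1/n$ for even $n$. Thus $\sum p_n=r$ and $\sum p_n'=r'$ strictly. The sum of partial isometries implementing $p_n\sim p_n'$ converges strictly and implements $r\sim r'$.
\end{proof}

\begin{proposition}\label{p:K1}
If $\B$ is an AF algebra, then $K_1(\M\B)=0$, the group $K_0(\M\B)$ is torsion-free, and $\Q\B$ is $K_1$-injective.
\end{proposition}
\begin{proof}
We first show that the unitary group of $\M\B$ is connected. In a unital AF algebra every unitary is within distance $1$ of some $\exp(ih)$ with $h=h^\ast$ and $\|h\|\le\pi$. So a product of unital AF algebras has connected unitary group.

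Let $u\in\M\B$ be a unitary, and let $(e_k)_{k\ge1}$ be an increasing approximate unit of projections in $\B$, with $e_0=0$. Then $(ue_ku^\ast)$ is also an approximate unit. After passing to a subsequence and perturbing, we find projections $q_k$ with
\[
e_{2k-1}\le q_k\le e_{2k+1},\qquad\|q_k-ue_{2k}u^\ast\|<2^{-k-3}.
\]
By cancellation there is a unitary $v_k$ in the corner of $\B$ given by $e_{2k+1}-e_{2k-1}$ which conjugates $q_k-e_{2k-1}$ to $e_{2k}-e_{2k-1}$. The unitary $v=e_1+\sum v_k$ is connected to $1$, and $y=vu$ satisfies $\|[y,e_{2k}]\|<2^{-k-3}$. With $f_k=e_{2k}-e_{2k-2}$ we get
\[
\Big\|y-\sum f_kyf_k\Big\|\le\sum\|[y,f_k]\|\le1/4.
\]
So $y$ is connected through invertibles to an invertible element of $\prod f_k\B f_k$, and hence to $1$. Thus $u$ is connected to $1$. Applying this to $M_n(\B)$ gives $K_1(\M\B)=0$.

By Lemma \ref{l:lift}, a unitary in $\Q\B$ lifts to a partial isometry. If its $K_1$-class vanishes, then the two defect projections are equivalent in $\B$, so it lifts to a unitary and is connected to $1$.

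Finally, let $r,r'$ be projections in matrices over $\M\B$ with $n[r]=n[r']$. After adding a common summand we have $r^{\oplus n}\sim r'^{\oplus n}$. If $g\in\Sigma(r)$, then $ng\le ng'$ for some $g'\in\Sigma(r')$. So $g\le g'$, and $g\in\Sigma(r')$. By symmetry and Lemma \ref{l:backforth}, $r\sim r'$.
\end{proof}

\begin{notation}\label{n:lambda}
Fix an increasing approximate unit $(e_k)$ of projections in the AF algebra $\B$. Let $\mathfrak J_k$ be the ideal of $\B$ generated by $(1-e_k)\B(1-e_k)$. Then $\B/\mathfrak J_k$ has unit $e_k+\mathfrak J_k$, and the quotient map extends to a $\ast$-homomorphism
\[
\lambda_k\colon\M\B\to\B/\mathfrak J_k,\qquad\lambda_k(m)=me_k+\mathfrak J_k.
\]
\end{notation}

In the absence of unital quotients, divisibility of $K_0(\M\B)$ goes back to Goodearl \cite{Goo}. The next result says that unital quotients are the only obstruction.

\begin{proposition}\label{p:detect}
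Let $\B$ be an AF algebra, $x\in K_0(\M\B)$, and $n\ge1$. If $K_0(\lambda_k)(x)$ is divisible by $n$ for every $k$, then $x$ is divisible by $n$. Consequently, the maps $\Kb_0(\lambda_k)$ separate the points of $\Kb_0(\M\B)$.
\end{proposition}
\begin{proof}
Adding a multiple of $n[1]$, we may assume that $x=[r]$ for a projection $r$ in a matrix algebra over $\M\B$. Put $r'=r\oplus1^{\oplus n}$. We claim that every $g\in\Sigma(r')$ is dominated by an element of $\Sigma(r')\cap nK_0(\B)$.

We have $g\le[e]+n[e_k]$ for some $k$ and some projection $e\le r$ in $\B\otimes\K$. Enlarging $e$, we may assume that $\|\lambda_k(r-e)\|<1$, so that $\lambda_k(e)=\lambda_k(r)$. By hypothesis there is $h\in K_0(\mathfrak J_k)$ with $[e]+h\in nK_0(\B)$. The AF algebra $(1-e_k)\B(1-e_k)$ is full and hereditary in $\mathfrak J_k$. So $h$ comes from $K_0(\F)\cong\Z^m$ for a finite dimensional subalgebra $\F\subseteq(1-e_k)\B(1-e_k)$. Reducing the coordinates modulo $n$, we may assume that $0\le h\le n[1_\F]$. Then $[e]+h+n[e_k]$ is divisible by $n$, and
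\[
g\le[e]+h+n[e_k]\le[e]+n[e_k+1_\F]\in\Sigma(r').
\]
This proves the claim.

By the claim and unperforation, there are $0=g_0\le g_1\le\cdots$ in $K_0(\B)$ such that $(ng_j)$ is cofinal in $\Sigma(r')$. Let $t\in\M{\B\otimes\K}$ be a strictly convergent sum of orthogonal projections with classes $g_j-g_{j-1}$. Then $r'\sim t^{\oplus n}$ by Lemma \ref{l:backforth}. Hence $r'$ is the sum of $n$ mutually equivalent subprojections, and $x=[r']-n[1]$ is divisible by $n$.

For the last statement, $\Kb_0(\M\B)=K_0(\M\B)\otimes\QZ$ by Proposition \ref{p:K1}. For a torsion-free group $G$, every element of $G\otimes\QZ$ has the form $x\otimes\frac1n$, and this vanishes exactly when $x\in nG$.
\end{proof}

\begin{proposition}\label{p:cotorsion}
Let $\B$ be an AF algebra such that $\Q\B$ is properly infinite. Then $\Ext(H,G)=0$ for every torsion-free abelian group $H$ and every quotient $G$ of $K_0(\Q\B)$.
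\end{proposition}
\begin{proof}
The group $H$ embeds in a direct sum of copies of $\mathbb Q$, and $\Ext$ is right exact. So it suffices to show that $\Ext(\mathbb Q,K_0(\Q\B))=0$. Using the free resolution of $\mathbb Q$ with generators $1/k!$, this means that for any sequence $(a_k)$ in $K_0(\Q\B)$ we must solve
\begin{equation}\label{eq:system}
y_k-(k+1)y_{k+1}=a_k\qquad(k\ge1).
\end{equation}

By proper infiniteness each $a_k$ is the class of a projection in $\Q\B$ \cite{Cun}, and $\Q\B$ contains a sequence of isometries with orthogonal ranges. So there are $\ast$-homomorphisms $\vartheta_k\colon M_{k!}\to\Q\B$ with pairwise orthogonal images, such that $\vartheta_k$ takes a minimal projection to a projection of class $a_k$.

Fix a strictly positive $b\in\B$. We construct lifts $\widetilde\vartheta_k\colon M_{k!}\to\M\B$ with orthogonal images recursively. Given the first $k-1$ lifts, put $r=1-\sum_{l<k}\widetilde\vartheta_l(1)$, and choose a projection $e\in r\B r$ with $\|(r-e)b\|<2^{-k}$. Then lift $\vartheta_k$ into $(r-e)\M\B(r-e)$, using Remark \ref{r:facts}.

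The sum $\sum\widetilde\vartheta_l(x_l)$ converges strictly for every bounded sequence $(x_l)$. We obtain a $\ast$-homomorphism $\prod_lM_{l!}\to\Q\B$ which extends every $\vartheta_l$. Let $y_k$ be the class of the image of a projection whose $l$th coordinate has rank $l!/k!$ for $l\ge k$ and rank $0$ for $l<k$. Comparing ranks gives \eqref{eq:system}.
\end{proof}

\section{Homotopies of Busby maps}

In this section we show how to construct homotopies of unital Busby maps from $K$-theory, and how to implement them by multiplier unitaries. We need three known results.

The first is a special case of \cite[Theorems A, B, and C]{Gab}, since a unital $\ast$-homomorphism out of a Kirchberg algebra is nuclear, full, and strongly $\mathcal O_\infty$-stable.

\begin{theorem}[{\cite{Gab}}]\label{t:Gabe}
Let $\A$ be a unital Kirchberg algebra and let $\D$ be a unital, properly infinite $C^\ast$-algebra, not necessarily separable. Every $\mathsf x\in\kk(\A,\D)$ taking $[1_\A]$ to $[1_\D]$ is the class of a unital $\ast$-homomorphism, which is unique up to asymptotic unitary equivalence. If $\D$ is a Kirchberg algebra and $\mathsf x$ is invertible, this $\ast$-homomorphism can be chosen to be an isomorphism.
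\end{theorem}

The second is a consequence of \cite[Proposition 1.4]{PW}; see \cite[Lemma 4.3]{GLN} or \cite[Section 3]{NW1}.

\begin{lemma}\label{l:PW}
Let $\A$ be a separable $C^\ast$-algebra and let $\B$ be a non-unital, $\sigma$-unital $C^\ast$-algebra. Two asymptotically unitarily equivalent $\ast$-homomorphisms $\A\to\Q\B$ are conjugate by a unitary in $\Q\B$.
\end{lemma}

The third is \cite[Proposition 2.7]{BRR}, in the form given in \cite[Lemma 6.2]{GR}.

\begin{lemma}\label{l:BRR}
Let $\fC_1\to\D$ and $\fC_2\to\D$ be unital $\ast$-homomorphisms, one of which is surjective. If $\fC_1$ and $\fC_2$ are properly infinite and $\D$ is $K_1$-injective, then the pull-back is properly infinite.
\end{lemma}

Write $\D[0,1]=C([0,1],\D)$. There are unital inclusions $\M\B[0,1]\subseteq\M{\B[0,1]}$ and $\Q\B[0,1]\subseteq\Q{\B[0,1]}$, and the point evaluations extend to the larger algebras. Elements of $\M\B$ and $\Q\B$ are regarded as constant functions.

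\begin{proposition}\label{p:implement}
Let $\A$ be a unital Kirchberg algebra and let $\B$ be non-unital and $\sigma$-unital. Let $\Theta\colon\A\to\Q\B[0,1]$ be a unital $\ast$-homomorphism with value $\Theta_0$ at $0$. Then there is a unitary $w\in\M{\B[0,1]}$ such that $w(0)=1$ and $\Ad\pi_{\B[0,1]}(w)\circ\Theta_0=\Theta$.
\end{proposition}
\begin{proof}
The maps $\Theta,\Theta_0\colon\A\to\Q\B[0,1]$ are homotopic, so they are asymptotically unitarily equivalent by Theorem \ref{t:Gabe}. By Lemma \ref{l:PW} there is a unitary $U\in\Q{\B[0,1]}$ with $\Ad U\circ\Theta_0=\Theta$. Since $U(0)$ commutes with $\Theta_0(\A)$, we may replace $U$ by $UU(0)^\ast$ and assume that $U(0)=1$.

Lift $\diag(U,U^\ast)$ to a unitary $W\in M_2(\M{\B[0,1]})$. Replacing $W$ by $WW(0)^\ast$, we may assume that $W(0)=1$. Put $q=\diag(1,0)$. Then $WqW^\ast\in q+M_2(\B)[0,1]$ is a norm-continuous path of projections starting at $q$. So there is a unitary $V\in1+M_2(\B)[0,1]$ with $V(0)=1$ and $VqV^\ast=WqW^\ast$. Now $V^\ast W$ is diagonal, and its upper left entry is the required lift $w$ of $U$.
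\end{proof}

\begin{notation}
The \emph{double mapping cylinder} of $\ast$-homomorphisms $\chi_i\colon\fC_i\to\D$, $i=1,2$, is
\[
Z(\chi_1,\chi_2):=\{(c_1,f,c_2)\in\fC_1\oplus\D[0,1]\oplus\fC_2 : f(0)=\chi_1(c_1),\ f(1)=\chi_2(c_2)\}.
\]
Let $\pr_i$ be the projection onto $\fC_i$. The kernel of $(\pr_1,\pr_2)$ is the suspension of $\D$, which gives the Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
K_{1-j}(\D)\to K_j(Z(\chi_1,\chi_2))\to K_j(\fC_1)\oplus K_j(\fC_2)\xrightarrow{K_j(\chi_1)-K_j(\chi_2)}K_j(\D).
\end{equation}
The same sequence is exact for $\Kb_\ast$. We refer to the images of a class under $\pr_1$ and $\pr_2$ as its \emph{coordinates}.
\end{notation}

\begin{proposition}\label{p:realise}
Let $\A_1$ and $\A_2$ be unital UCT Kirchberg algebras, and let $\tau_i\colon\A_i\to\D$ be unital $\ast$-homomorphisms into a non-zero, $K_1$-injective $C^\ast$-algebra. Put $\fP=Z(\tau_1,\tau_2)$. Suppose that $z_\ast\colon K_\ast(\A_1)\to K_\ast(\fP)$ is a homomorphism with $z_0[1]=[1]$ and with coordinates $(\id,\phi_\ast)$, where $\phi_\ast$ is an isomorphism. Then $z_\ast$ is induced by a unital $\ast$-homomorphism $\zeta=(\id_{\A_1},\Theta,\alpha)\colon\A_1\to\fP$ in which $\alpha$ is an isomorphism.
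\end{proposition}
\begin{proof}
The algebra $\fP$ is the pull-back of $\A_1\oplus\A_2\to\D\oplus\D$ and the surjection $\D[0,1]\to\D\oplus\D$. So it is properly infinite by Lemma \ref{l:BRR}. By the UCT and Theorem \ref{t:Gabe}, $z_\ast$ is induced by a unital $\ast$-homomorphism $(\alpha_1^0,\Xi,\alpha_2^0)\colon\A_1\to\fP$.

Each $\alpha_i^0\colon\A_1\to\A_i$ is a $\kk$-equivalence by the UCT. By Theorem \ref{t:Gabe} it is asymptotically unitarily equivalent to an isomorphism. Hence there is a homotopy $(\alpha_i^s)_{s\in[0,1]}$ of unital $\ast$-homomorphisms with $\alpha_i^1$ an isomorphism. Extend the path $\Xi$ to $[-1,2]$ by
\[
\Xi_{-s}=\tau_1\circ\alpha_1^s,\qquad\Xi_{1+s}=\tau_2\circ\alpha_2^s\qquad(s\in[0,1]).
\]
Let $\Xi^s$ be the restriction to $[-s,1+s]$, reparametrised affinely over $[0,1]$. Then $\zeta^s=(\alpha_1^s,\Xi^s,\alpha_2^s)$ is a homotopy of unital $\ast$-homomorphisms $\A_1\to\fP$. As $K_\ast(\alpha_1^1)=\id$, the map $\zeta=\zeta^1\circ(\alpha_1^1)^{-1}$ has the required properties.
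\end{proof}

\section{Classification of unital extensions}

In this section we treat two unital extensions with the same ideal. The first step is to see that the invariant remembers the maps $\sigma_i\colon\E_i\to\M\B$ in $K$-theory, although $\M\B$ does not appear in it.

\begin{lemma}\label{l:sigma}
Let $\e_1,\e_2\in\mathscr C$ be unital extensions with the same ideal $\B$. Let $\Phi=(\id,\rho_\ast,\phi_\ast)\colon\Ksix(\e_1)\to\Ksix(\e_2)$ be an ordered, coherent isomorphism with $\rho_0[1]=[1]$, and let $\overline\rho$ be as in Definition \ref{d:inv}. Then
\[
K_0(\sigma_2)\circ\rho_0=K_0(\sigma_1)\qquad\text{and}\qquad\Kb_0(\sigma_2)\circ\overline\rho=\Kb_0(\sigma_1).
\]
\end{lemma}
\begin{proof}
The first identity holds on the image of $K_0(\B)$. The group $K_0(\E_1)$ is generated by this image and the classes of projections $p_1\in\E_1$ with non-zero image in $K_0(\A_1)$. Given such a $p_1$, write $\rho_0[p_1]=[p_2]$ for a projection $p_2$ in a matrix algebra over $\E_2$. Then $p_2$ has non-zero image in $K_0(\A_2)$. By Corollary \ref{c:Sigma}$(i)$ we have $\Sigma(\sigma_1(p_1))=\Sigma(\sigma_2(p_2))$, so $\sigma_1(p_1)\sim\sigma_2(p_2)$ by Lemma \ref{l:backforth}. This proves the first identity.

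For the second, by Proposition \ref{p:detect} it suffices to show for each $k$ that
\begin{equation}\label{eq:lambdak}
\Kb_0(\lambda_k\circ\sigma_2)\circ\overline\rho=\Kb_0(\lambda_k\circ\sigma_1).
\end{equation}
Let $\I_i=\I(1_{\E_i}-e_k)$. The map $\lambda_k\circ\sigma_i$ vanishes on $\I_i$. Since $\rho_0[1-e_k]=[1-e_k]$, coherence gives $\overline\rho(\Kb_0(\I_1))=\Kb_0(\I_2)$. So both sides of \eqref{eq:lambdak} vanish on $\Kb_0(\I_1)$. They also agree on the image of $\Kb_0(\B)=K_0(\B)\otimes\QZ$, as $\overline\rho$ extends $\rho_0\otimes\id$. These two subgroups generate $\Kb_0(\E_1)$, because $\B\to\E_1/\I_1$ is a surjection of AF algebras and hence is surjective on $\Kb_0$.
\end{proof}

The following is the core of Theorem \ref{t:A}.

\begin{theorem}\label{t:unital}
Let $\e_1,\e_2\in\mathscr C$ be unital extensions with the same ideal $\B$. Let $\Phi=(\id,\rho_\ast,\phi_\ast)\colon\Ksix(\e_1)\to\Ksix(\e_2)$ be an ordered, coherent isomorphism with $\rho_0[1]=[1]$. Then there are an isomorphism $\alpha\colon\A_1\to\A_2$ and a unitary $u\in\M\B$ such that $\tau_2\circ\alpha=\Ad\pi_\B(u)\circ\tau_1$, and such that the isomorphism $\eta=\alpha\oplus\Ad u\colon\E_1\to\E_2$ induces $\Phi$.
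\end{theorem}
\begin{proof}
If $\B$ is unital or zero, then $\E_i=\A_i\oplus\B$, and $\rho_0=\phi_0\oplus\id$ by Lemma \ref{l:sigma}. We may then take $u=1$ and any isomorphism $\alpha$ inducing $\phi_\ast$. So assume that $\Q\B\ne0$. It is properly infinite, since $\tau_1$ is unital.

Put $\fP=Z(\tau_1,\tau_2)$ and $\fR=Z(\sigma_1,\sigma_2)$. Applying the quotient maps in each entry gives an exact sequence
\begin{equation}\label{eq:RP}
0\to\B[0,1]\to\fR\xrightarrow{\kappa}\fP\to0.
\end{equation}
By Proposition \ref{p:K1}, both $K_1$ and $\Kb_1$ vanish on $\M\B$. So by \eqref{eq:MV}, elements of $K_0(\fR)$ and of $\Kb_0(\fR)$ are determined by their coordinates. By \eqref{eq:MV} and Lemma \ref{l:sigma}, there are therefore unique homomorphisms
\[
s\colon K_0(\E_1)\to K_0(\fR),\qquad\overline s\colon\Kb_0(\E_1)\to\Kb_0(\fR)
\]
with coordinates $(\id,\rho_0)$ and $(\id,\overline\rho)$. Comparing coordinates, we see that $s[1]=[1]$ and that $\overline s$ extends $s\otimes\id_{\QZ}$.

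\emph{Construction of $z_0$.} For $g\in K_0(\B)=K_0(\B[0,1])$, the image of $g$ in $K_0(\fR)$ has coordinates $(\iota_0^{(1)}(g),\iota_0^{(2)}(g))$, so it equals $s(\iota_0^{(1)}(g))$. Hence $K_0(\kappa)\circ s$ vanishes on the image of $\iota_0^{(1)}$. It descends to a homomorphism $z_0\colon K_0(\A_1)\to K_0(\fP)$ with coordinates $(\id,\phi_0)$ and with $z_0[1]=[1]$.

\emph{Construction of $z_1$.} The index map $K_1(\Q\B)\to K_0(\B)$ is injective, and its composition with $K_1(\tau_i)$ is $\delta_1^{(i)}$. Thus $K_1(\tau_2)\circ\phi_1=K_1(\tau_1)$. Let $L\subseteq K_1(\fP)$ consist of the elements with coordinates of the form $(x,\phi_1(x))$. By \eqref{eq:MV}, the first coordinate gives an exact sequence
\begin{equation}\label{eq:L}
0\to G\to L\to K_1(\A_1)\to0,
\end{equation}
where $G$ is a quotient of $K_0(\Q\B)$. We show that it splits.

Let $T=\tor K_1(\A_1)$. As $K_0(\B)$ is torsion-free, we may identify $T$ with $\tor K_1(\E_1)$. Since $\overline s$ extends $s\otimes\id$, it induces via \eqref{eq:coeff} a homomorphism $T\to K_1(\fR)$ with coordinates $(\id,\rho_1)$. Composing with $K_1(\kappa)$ splits \eqref{eq:L} over $T$. So the class of \eqref{eq:L} in $\Ext(K_1(\A_1),G)$ comes from $\Ext(K_1(\A_1)/T,G)$, which is zero by Proposition \ref{p:cotorsion}. Let $z_1\colon K_1(\A_1)\to L$ be a splitting. It has coordinates $(\id,\phi_1)$.

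\emph{Construction of $\eta$.} By Propositions \ref{p:K1} and \ref{p:realise}, $z_\ast$ is induced by a unital $\ast$-homomorphism $\zeta=(\id,\Theta,\alpha)$ with $\alpha$ an isomorphism. Thus $K_\ast(\alpha)=\phi_\ast$, and $\Theta$ is a homotopy from $\tau_1$ to $\tau_2\circ\alpha$. Let $w$ be the unitary provided by Proposition \ref{p:implement}, and put $u=w(1)$. Then $\tau_2\circ\alpha=\Ad\pi_\B(u)\circ\tau_1$, so $\eta=\alpha\oplus\Ad u$ is an isomorphism $\E_1\to\E_2$. It induces the identity on $K_0(\B)$ and $\phi_\ast$ on the quotients. As $K_1(\E_2)\to K_1(\A_2)$ is injective, $K_1(\eta)=\rho_1$.

It remains to compute $K_0(\eta)$. For $y\in\E_1$, the element $w\sigma_1(y)w^\ast$ lifts $\Theta(\pi^{(1)}(y))\in\Q\B[0,1]$, and so it belongs to $\M\B[0,1]$. Hence
\[
\gamma\colon\E_1\to\fR,\qquad\gamma(y)=(y,\,w\sigma_1(y)w^\ast,\,\eta(y))
\]
is a $\ast$-homomorphism with $\kappa\circ\gamma=\zeta\circ\pi^{(1)}$. It follows that $K_0(\kappa)\circ K_0(\gamma)=K_0(\kappa)\circ s$. Let $x\in K_0(\E_1)$. By \eqref{eq:RP}, $K_0(\gamma)(x)-s(x)$ is the image of some $g\in K_0(\B[0,1])=K_0(\B)$. The first coordinate gives $\iota_0^{(1)}(g)=0$. The second then gives
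\[
K_0(\eta)(x)-\rho_0(x)=\iota_0^{(2)}(g)=\rho_0(\iota_0^{(1)}(g))=0.\qedhere
\]
\end{proof}

\section{Classification of non-unital extensions}

As in \cite[Section 7]{GR}, we reduce to the unital case by cutting down with a projection. In our setting the resulting corner need not be full, so we add the ideal back. For $\e\in\mathscr C$ and a large projection $p\in\E$, the algebra
\[
p\E p+\B=\pi^{-1}(\pi(p)\A\pi(p))
\]
is a full, hereditary subalgebra of $\E$. We identify its six-term exact sequence with $\Ksix(\e)$ via the inclusion.

\begin{proposition}\label{p:corner}
Let $\e_1,\e_2\in\mathscr C$ have the same ideal $\B$, and let $\Phi=(\id,\rho_\ast,\phi_\ast)\colon\Ksix(\e_1)\to\Ksix(\e_2)$ be an ordered, coherent isomorphism. Suppose that $p_i\in\E_i$ are large projections with $\rho_0[p_1]=[p_2]$ and $\sigma_1(p_1)=\sigma_2(p_2)$. Then $\Phi$ is induced by an isomorphism $p_1\E_1p_1+\B\to p_2\E_2p_2+\B$.
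\end{proposition}
\begin{proof}
Put $r=\sigma_i(p_i)$, and let $\A_i'$ be the corner of $\A_i$ given by the image of $p_i$. Consider the unital extensions
\[
\e_i' : 0\to r\B r\to p_i\E_ip_i\to\A_i'\to0.
\]
The algebra $p_i\E_ip_i$ is a full corner in $\I(p_i)$, and $K_0(r\B r)\to K_0(\B)$ is injective. By Lemma \ref{l:ideals}, $\Ksix(\e_i')$ embeds in $\Ksix(\e_i)$, and $\Phi$ restricts to an ordered isomorphism $\Phi'\colon\Ksix(\e_1')\to\Ksix(\e_2')$ preserving the unit.

By coherence, $\overline\rho$ restricts to an isomorphism between the groups $\Kb_0(p_i\E_ip_i)=\Kb_0(\I(p_i))$. If $q\in p_i\E_ip_i\otimes\K$ is large, then the corresponding ideal of $p_i\E_ip_i$ is $p_i\I(q)p_i$, which is full and hereditary in $\I(q)$. Hence $\Phi'$ is coherent.

Theorem \ref{t:unital} gives an isomorphism $\alpha\colon\A_1'\to\A_2'$ and a unitary $u'\in\M{r\B r}=r\M\B r$ such that $\alpha\oplus\Ad u'$ induces $\Phi'$. The unitary $u=u'+1-r$ satisfies $\tau_2\circ\alpha=\Ad\pi_\B(u)\circ\tau_1$ on $\A_1'$. So $\alpha\oplus\Ad u$ is an isomorphism $p_1\E_1p_1+\B\to p_2\E_2p_2+\B$. It extends $\alpha\oplus\Ad u'$ and acts trivially on $K_0(\B)$. Each group in $\Ksix(\e_1)$ is generated by the corresponding group in $\Ksix(\e_1')$ and the image of $K_0(\B)$, so this isomorphism induces $\Phi$.
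\end{proof}

We can now prove the main result, which is a restatement of Theorem \ref{t:A}.

\begin{theorem}\label{t:main}
Let $\e_1,\e_2\in\mathscr C$. Every isomorphism $\E_1\to\E_2$ maps $\B_1$ onto $\B_2$. An isomorphism $\Phi\colon\Ksix(\e_1)\to\Ksix(\e_2)$ is induced by an isomorphism $\E_1\to\E_2$ if and only if it is ordered, scaled, and coherent.
\end{theorem}
\begin{proof}
As $\A_i$ has no non-zero AF ideal, $\B_i$ is the largest AF ideal of $\E_i$. This gives the first statement, and ``only if'' follows by functoriality. Now suppose that $\Phi=(\psi,\rho_\ast,\phi_\ast)$ is ordered, scaled, and coherent.

\emph{Case} (U). By Elliott's theorem, $\theta$ is induced by an isomorphism $\mu\colon\D_{\e_1}\to\D_{\e_2}$. Ideals of an AF algebra are determined by their $K_0$-groups, so $\mu$ restricts to an isomorphism $\B_1\to\B_2$, and this restriction induces $\psi$. We use it to identify $\B_1$ with $\B_2$. Let $p_1\in\D_{\e_1}$ be a projection lifting $1_{\A_1}$, and put $p_2=\mu(p_1)$. Then $p_2$ lifts $1_{\A_2}$, and we have $\rho_0[p_1]=[p_2]$ and $\sigma_1(p_1)=\sigma_2(p_2)$. Since $p_i\E_ip_i+\B_i=\E_i$, Proposition \ref{p:corner} gives the result.

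\emph{Case} (N). Put $\fC_i=\E_i\otimes\K$, and identify $\E_i$ with $\E_i\otimes e_{11}$. Then $\Phi$ is also an ordered, coherent isomorphism for the stabilised extensions. By (N) there are large projections $p_i\in\E_i$ with $\rho_0[p_1]=[p_2]$. Let $r_i$ be the image of $p_i$ in $\M{\B_i\otimes\K}$. By (N) and Corollary \ref{c:Sigma}$(ii)$, we have $\psi(\Sigma(r_1))=\Sigma(r_2)$. Also $\Sigma(1-r_i)=K_0(\B_i)^+$, because $1-r_i\ge1\otimes(1-e_{11})$.

Choose an isomorphism $\beta\colon\B_1\otimes\K\to\B_2\otimes\K$ inducing $\psi$, and extend it to multipliers. By Lemma \ref{l:backforth}$(i)$, $\beta(r_1)\sim r_2$ and $1-\beta(r_1)\sim1-r_2$. After conjugating $\beta$ by a multiplier unitary, we may assume that $\beta(r_1)=r_2$. Identify the ideals via $\beta$. Proposition \ref{p:corner} shows that $\Phi$ is induced by an isomorphism between the full, hereditary subalgebras $\F_i=p_i\fC_ip_i+\B_i\otimes\K$ of $\fC_i$.

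By Brown's theorem \cite{Bro}, there are isomorphisms $\F_i\otimes\K\to\fC_i\otimes\K$ which induce the same maps of six-term exact sequences as the inclusions.\footnote{Brown's isomorphism is conjugation by a partial isometry in the multiplier algebra of the stabilised linking algebra. Such a conjugation acts trivially on the $K$-theory of every ideal and quotient.} As $\K\otimes\K\cong\K$, we obtain an isomorphism $\gamma\colon\fC_1\to\fC_2$ inducing $\Phi$.

Consider $r=\gamma(1\otimes e_{11})$ and $r'=1\otimes e_{11}$ in $\M{\fC_2}$. The large projections below them give the sets $\rho_0(\Lambda(\e_1))$ and $\Lambda(\e_2)$, which are equal. Their images in $\M{\A_2\otimes\K}$ do not lie in $\A_2\otimes\K$, since $\A_1$ and $\A_2$ are non-unital. By Lemma \ref{l:backforth}$(ii)$ there is $v\in\M{\fC_2}$ with $v^\ast v=r$ and $vv^\ast=r'$. Then $\Ad v\circ\gamma$ restricts to an isomorphism $\E_1\to\E_2$ inducing $\Phi$.
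\end{proof}

\section{Determining when coefficients are needed}

In this section we prove Theorems \ref{t:B} and \ref{t:C}. The sequence \eqref{eq:coeff} always splits, since its left term is divisible. What matters is whether one splitting works for all the ideals $\I(p)$ at once. Splittings of this kind were studied in the stably finite setting by Eilers \cite{Eil}.

\begin{proof}[Proof of Theorem \ref{t:B}]
Let $\e\in\mathscr C$ satisfy $(a)$, $(b)$, or $(c)$. We claim that \eqref{eq:coeff} has a splitting $\xi\colon\tor K_1(\E)\to\Kb_0(\E)$ whose image lies in $\Kb_0(\I(p))$ for every large $p$.

In case $(a)$, $\tor K_1(\E)=0$. In case $(b)$, $K_0(\E/\I(p))$ is divisible, so $\Kb_0(\E/\I(p))=0$. Then $\Kb_0(\I(p))=\Kb_0(\E)$, and any splitting works. In case $(c)$, the smallest ideal contains a large projection $p_0$ by real rank zero, and hence equals $\I(p_0)$. As $K_1(\I(p_0))=K_1(\E)$, we may use any splitting for $\I(p_0)$. This proves the claim.

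By Lemma \ref{l:ideals} it follows that, for every large $p$,
\[
\Kb_0(\I(p))=\big(K_0(\I(p))\otimes\QZ\big)\oplus\xi(\tor K_1(\E)).
\]
Let $\xi_i$ be such a splitting for $\e_i$, and let $\Phi$ be ordered and scaled. Define $\overline\rho$ by
\[
\overline\rho(y+\xi_1(t))=(\rho_0\otimes\id)(y)+\xi_2(\rho_1(t)),\qquad y\in K_0(\E_1)\otimes\QZ,\quad t\in\tor K_1(\E_1).
\]
If $p_1,p_2$ are large and $\rho_0[p_1]=[p_2]$, then $\rho_0(K_0(\I(p_1)))=K_0(\I(p_2))$ by Lemma \ref{l:ideals}. So $\Phi$ is coherent, and Theorem \ref{t:main} applies.
\end{proof}

\begin{remark}\label{r:c}
Condition $(c)$ holds in each of the following cases.
\begin{itemize}
\item \emph{$\B$ has finitely many ideals.} The ideals $\I\not\subseteq\B$ are closed under finite intersections. If $\I\subseteq\I'$ are two of them and $\I\cap\B=\I'\cap\B$, then $\I=\I'$. So one for which $\I\cap\B$ is minimal is the smallest.
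\item \emph{$\E$ is unital and $\B$ has no non-zero unital quotient.} Then $\E$ is the only ideal not contained in $\B$.
\item \emph{$\E\otimes\K$ contains a non-zero properly infinite projection $p$.} Then $p$ is large and vanishes in every AF quotient, so $\I(p)$ is the smallest ideal not contained in $\B$.
\end{itemize}
By \cite[Theorem 6.5]{GR}, the last case includes all full extensions with stable ideal.
\end{remark}

For the counterexample we use an AF algebra with a properly infinite corona algebra and infinitely many finite dimensional quotients. It is convenient to work with $K_0(-;\Z/2)=\kk(\mathbb I,-)$, where
\[
\mathbb I=\{f\in C_0((0,1],M_2) : f(1)\in\mathbb C1\},\qquad K_0(\mathbb I)=0,\quad K_1(\mathbb I)=\Z/2;
\]
see \cite{DL}. Mod $2$ $K$-theory has six-term exact sequences and a natural reduction map from $K_0$, and $K_1(-;\Z/2)$ vanishes on AF algebras.

\begin{proof}[Proof of Theorem \ref{t:C}]
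\emph{The ideal.} Put $d_n=2^n-1$ for $n\ge1$, and let
\[
\F_k=\Big\{(x_n)\in\prod_nM_{d_n} : x_{n+1}=\diag(x_n,x_n,0)\text{ for all }n\ge k\Big\}\cong M_{d_1}\oplus\dots\oplus M_{d_k}.
\]
The closure $\B$ of $\bigcup_k\F_k$ is a non-unital AF algebra which contains $\bigoplus_nM_{d_n}$ as an essential ideal. Let $e_k$ be the unit of $\F_k$, let $e_0=0$, and put $f_k=e_k-e_{k-1}$. Let $g_k\in M_{d_k}\subseteq\B$ be the $k$th coordinate of $f_k$.

In $\F_{k+1}$, the projections $f_k$ and $f_{k+1}$ have ranks $(0,\dots,0,1,2)$ and $(0,\dots,0,0,1)$. So $g_k$ has rank one, and $f_k-g_k\sim f_{k+1}\oplus f_{k+1}$. Summing strictly over $k$ shows that $(1-e_1)\oplus(1-e_1)$ is equivalent to a projection in $\M\B$. Hence $\Q\B$ is properly infinite. For $S\subseteq\mathbb N$, let $g_S=\sum_{k\in S}g_k\in\M\B$.

\emph{The extensions.} Let $\A$ be the unital UCT Kirchberg algebra with
\[
(K_0(\A),[1],K_1(\A))=(\Z,1,\Z/2),
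\]
and fix a unital copy of $\mathcal O_\infty$ in $\A$. Choose $c\in\kk(\mathbb I,\A)=K_0(\A;\Z/2)$ inducing an isomorphism on $K_1$. By the UCT, $([1],c)\in\kk(\mathbb C\oplus\mathbb I,\A)$ is invertible. So Theorem \ref{t:Gabe} gives, for each $S$, a unital $\ast$-homomorphism $\tau_S\colon\A\to\Q\B$ which takes $c$ to the mod $2$ class of $\pi_\B(g_S)$.

The restrictions of the maps $\tau_S$ to $\mathcal O_\infty$ all have the same $\kk$-class. By Theorem \ref{t:Gabe} and Lemma \ref{l:PW}, we may conjugate each $\tau_S$ by a unitary so that these restrictions are equal. Let $\e_S$ be the extension with Busby map $\tau_S$, and let $\E_S$ be its extension algebra. The preimage $\E'\subseteq\E_S$ of $\mathcal O_\infty$ does not depend on $S$.

\emph{The invariants agree.} The index map of $\e_S$ vanishes, since $K_0(\B)$ is torsion-free. Hence $K_1(\E_S)=K_1(\A)$ and $K_0(\E_S)=K_0(\B)\oplus\Z[1]=K_0(\E')$.

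The inclusion $\E'\subseteq\E_S$ even induces an isomorphism of Murray--von Neumann semigroups. Indeed, two projections in $\E'\otimes\K$ which are equivalent in $\E_S\otimes\K$ either are equivalent in $\B\otimes\K$, or are both large, in which case Lemma \ref{l:cancel}$(ii)$ applies in $\E'$. For surjectivity, let $q\in\E_S\otimes\K$ be large, and choose a large $p\in\E'$ with the same class in $K_0(\A)$. By Lemma \ref{l:cancel}$(i)$, $q\sim(p-e)\oplus f$ with $e,f\in\B\otimes\K$, and this projection lies in $\E'\otimes\K$.

Thus the order and the scale of $K_0(\E_S)$ are independent of $S$. So is $\D_{\e_S}=\B+\mathbb C1$. Therefore $\KGR(\e_S)$ and $\Inv(\e_S)$ are independent of $S$ up to isomorphism.

\emph{The algebras differ.} The extension $\e_S$ is essential, so $\E_S$ embeds in $\prod_nM_{d_n}$, and its minimal non-zero ideals are the direct summands $M_{d_n}$. Let $R_S$ be the image of the induced map
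\[
K_0(\E_S;\Z/2)\to\prod_nK_0(M_{d_n};\Z/2)=(\Z/2)^{\mathbb N}.
\]
This is a countable group. Lift $c$ to $\widetilde c\in K_0(\E_S;\Z/2)$. The image of $\widetilde c$ in $K_0(\M\B;\Z/2)$ differs from the class of $g_S$ by an element coming from $K_0(\B;\Z/2)$. So we may choose $\widetilde c$ such that the two are equal. It follows that the indicator function $1_S$ belongs to $R_S$.

Fix $T\subseteq\mathbb N$, and suppose that $\gamma\colon\E_S\otimes\K\to\E_T\otimes\K$ is an isomorphism. There is a permutation $\varpi$ of $\mathbb N$ with $\gamma(M_{d_n}\otimes\K)=M_{d_{\varpi(n)}}\otimes\K$. Hence $1_S=y\circ\varpi$ for some $y\in R_T$. Moreover, $\gamma(1\otimes e_{11})$ has rank $d_n$ in the coordinate $\varpi(n)$. As the $d_n$ are distinct, $\varpi$ is determined by the class of $\gamma(1\otimes e_{11})$ in the countable group $K_0(\E_T)$. So there are only countably many possibilities for $y$ and $\varpi$, and thus for $S$. The algebras $\E_S$ therefore fall into $2^{\aleph_0}$ stable isomorphism classes.

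Finally, $\E_S\otimes e_{11}+\B\otimes\K$ is a non-unital extension of $\A$ by $\B\otimes\K$, and it is full and hereditary in $\E_S\otimes\K$. The preimage of $\mathbb C1_\A$ in it does not depend on $S$, and contains an approximate unit of projections for the whole algebra. So the computation of the Murray--von Neumann semigroup again shows that $\KGR$ and $\Inv$ do not depend on $S$. This gives the second family.
\end{proof}

\end{document}
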